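# Optimal obstacles for the first Dirichlet eigenvalue: capacity, a sharp threshold, and no boundary contact

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henrot and Zucco proved that, among connected obstacles of given perimeter in a disk, the concentric disk maximizes the first Dirichlet eigenvalue of the complement. We prove that in every dimension the concentric ball is optimal among *all* compact obstacles of given *capacity*. This follows from a monotonicity formula in the outer radius. For convex obstacles we then treat every intrinsic volume constraint. In particular, under the perimeter constraint in dimension $N\ge3$, the concentric ball is optimal exactly when the ratio of the radii is at least a critical number $\tau_N\in(0,1)$. We also find the best constant in the Maz'ya–Shubin upper bound. Finally, we prove the conjecture of Henrot and Zucco that an optimal obstacle in a convex domain never touches the boundary.

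## 1. Introduction

Let $N\ge2$, and let $B_R\subset\mathbb R^N$ be the open ball of radius $R$ centred at $0$. Write $\lambda_1(D)$ for the bottom of the Dirichlet spectrum of an open set $D$, with $\lambda_1(\emptyset)=\infty$, and put
$$\Lambda(r,R)=\lambda_1(B_R\setminus\overline B_r),\qquad 0\le r\le R .$$
We ask which compact sets $K\subset\overline B_R$ satisfy
$$\lambda_1(B_R\setminus K)\le\Lambda(r,R).\tag{1}$$

### Previous results

- If $K$ is a ball of radius $r$, (1) is due to Hersch [12] for $N=2$, and to Harrell–Kröger–Kurata [9] and Kesavan [13] in all dimensions.
- For $N=2$, Henrot and Zucco [11, Theorem 4.2] proved (1) for every continuum $K$ whose outer Minkowski content $\mathcal{SM}(K)$ is at most $2\pi r$. They used the Hersch–Payne–Weinberger inequality [12, 16].
- For $N\ge3$, the strongest result I know is that of Anoop, Bobkov, Ghosh and Pochinka [2, Theorem 1.1]. Amato, Gavitone and de Giovanni [1] considered axisymmetric domains. When the outer domain is a ball, [2] gives (1) for smooth convex $K\subset B_R$ with the same *mean width* as $B_r$. These papers also allow Robin conditions and certain other outer domains, which we do not consider. It is noted in [2] that the case of a perimeter constraint on the hole is unknown even for the Dirichlet–Neumann problem.
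- For arbitrary compact $K$, Maz'ya and Shubin [15] gave an upper bound in terms of capacity, with a non-sharp constant.

Henrot and Zucco also studied optimal obstacles in a general planar domain $\Omega$. Of the assertion that a maximizer stays inside $\Omega$, they write: "This is probably true when $\Omega$ is convex, but we were not able to prove it" [11, Section 3].

### New results

Put $\Gamma(s)=\log s$ if $N=2$, and $\Gamma(s)=-s^{2-N}/(N-2)$ if $N\ge3$. The *capacity radius* $c(K)$ of a compact set is defined by
$$\Gamma(c(K))=\sup\Big\{\iint\Gamma(|x-y|)\,d\nu(x)\,d\nu(y):\ \nu\text{ a probability measure on }K\Big\}.$$
It is the radius of the ball with the same logarithmic ($N=2$) or Newtonian ($N\ge3$) capacity as $K$. It vanishes exactly when $K$ is polar.

The map $r\mapsto\Lambda(r,R)$ is an increasing bijection from $[0,R]$ onto $[\lambda_1(B_R),\infty]$. So we may define the *effective radius* $\rho_K(R)$ by
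$$\lambda_1(B_R\setminus K)=\Lambda(\rho_K(R),R).$$

**Theorem 1 (monotonicity).** *Let $K\subset\overline B_{R_0}$ be compact and not polar. Then $\rho_K$ is nondecreasing on $[R_0,\infty)$, and $\rho_K(R)\to c(K)$ as $R\to\infty$. If $\rho_K$ takes the same value $\rho$ at two different points of $[R_0,\infty)$, then*
$$\partial B_\rho\subset K\quad\text{and}\quad K\setminus\overline B_\rho\text{ is polar}.\tag{2}$$

**Theorem 2 (sharp capacity inequality).** *Let $0<r<R$. Every compact set $K\subset\overline B_R$ with $c(K)\le r$ satisfies (1). If equality holds, then (2) holds with $\rho=r$. In particular, for $N=3$,*
$$\lambda_1(B_R\setminus K)\le\frac{\pi^2}{(R-c(K))^2}.$$

No connectedness, convexity or regularity is assumed. The hypothesis is the weakest possible one that does not involve $R$: by Theorem 1, a given $K$ satisfies (1) for all large $R$ if and only if $c(K)\le r$.

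For a planar continuum, [17] and [11, Corollary 2.6] give
$$2\pi c(K)\le\mathcal{SM}(\operatorname{conv}K)\le\mathcal{SM}(K).$$
So Theorem 2 contains the Henrot–Zucco inequality, and it is strictly stronger. For example, for a segment of length $l$ it replaces the radius $l/\pi$ by $l/4$.

For $N\ge3$ and $\gamma\in(0,1)$, let $r_{D,\gamma}$ be the supremum of the radii of the balls $B$ with $\operatorname{cap}(\overline B\setminus D)\le\gamma\operatorname{cap}(\overline B)$. Maz'ya and Shubin proved that $\lambda_1(D)\le C\,r_{D,\gamma}^{-2}$ for all open sets $D\subset\mathbb R^N$. Their constant has order $(1-\gamma)^{-5}$ as $\gamma\to1$.

**Corollary 3.** *The best constant in this inequality is $C=\Lambda(\gamma^{1/(N-2)},1)$. For $N=3$ it equals $\pi^2/(1-\gamma)^2$.*

For a nonempty compact convex set $K$, define the normalized intrinsic volumes $w_j(K)$ by Steiner's formula
$$|K+t\overline B_1|=|B_1|\sum_{j=0}^N\binom Nj w_j(K)\,t^{N-j}.$$
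Thus $w_j(\overline B_r)=r^j$, and $2w_1$ is the mean width. With $\sigma=|\mathbb S^{N-1}|$, the perimeter is $P(K)=\sigma w_{N-1}(K)$. It equals the outer Minkowski content, so flat sets count twice.

**Theorem 4 (all intrinsic volumes).** *Let $N\ge3$, $0<r<R$ and $1\le j\le N$. Consider maximizing $\lambda_1(B_R\setminus K)$ among compact convex sets $K\subset\overline B_R$ with $w_j(K)\le r^j$.*

*(a) If $j\le N-2$, then $\overline B_r$ is the unique maximizer.*

*(b) Let $j=N-1$. There is $\tau_N\in(0,1)$, depending only on $N$, such that $\overline B_r$ is a maximizer if and only if $r/R\ge\tau_N$. It is the unique maximizer if $r/R>\tau_N$. Moreover, $\tau_N\le\frac{2N}{2N+1}$ and $\tau_3\le\frac{10}{19}$.*

*(c) If $j=N$, then $\overline B_r$ is never a maximizer.*

The inequality in the case $j=1$ is the one that follows from [2]. The admissible class grows with $j$. We do not determine the exact value of $\tau_N$.

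**Theorem 5 (no boundary contact).** *Let $N\ge2$, let $\Omega\subset\mathbb R^N$ be bounded, open and convex, and let $0<L<P(\overline\Omega)$. The problem*
$$\max\{\lambda_1(\Omega\setminus K):\ K\subset\overline\Omega\text{ nonempty, compact and convex},\ P(K)\le L\}\tag{3}$$
*has a solution, and every solution is contained in $\Omega$. For $N=2$, every maximizer among continua $K\subset\overline\Omega$ with $\mathcal{SM}(K)\le L$ is also contained in $\Omega$.*

The last assertion is the Henrot–Zucco conjecture.

### Standard facts

Functions in $H_0^1$ are extended by zero and identified with their quasi-continuous representatives. We use the following facts; see [10].

- Removing a relatively closed polar set from $D$ does not change $H_0^1(D)$.
- If $\Omega$ is a bounded domain and $K\cap\Omega$ is not polar, then $\lambda_1(\Omega\setminus K)>\lambda_1(\Omega)$.
- If $D$ is bounded, $u\in H_0^1(D)$, and a Lipschitz function $\eta$ vanishes on a closed set $Z$, then $\eta u\in H_0^1(D\setminus Z)$.

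If $D$ is bounded, $u\in H_0^1(D)$ solves $-\Delta u=\mu u$ in $D$, and $\eta$ is Lipschitz, then testing with $\eta^2u$ gives the classical identity
$$\int|\nabla(\eta u)|^2-\mu\int\eta^2u^2=\int u^2|\nabla\eta|^2.\tag{4}$$

The $w_j$ are continuous and monotone under inclusion. They satisfy the Alexandrov–Fenchel inequalities $w_j^2\ge w_{j-1}w_{j+1}$, and $w_j^{1/j}$ is nonincreasing in $j\ge1$; see [18].

## 2. The monotonicity formula

We multiply an eigenfunction in the larger ball by the quotient of two radial eigenfunctions. The resulting error has a sign, because of a differential inequality for spherical $L^2$ means in the spirit of Carleman's method.

### Proof of Theorem 1: monotonicity and rigidity

Fix $R_0\le R<R'$, and put $\rho=\rho_K(R')$ and $\mu=\Lambda(\rho,R')$. Since $K$ is not polar and $K\subset\overline B_R$, we have $0<\rho\le R$. We must show that $\rho_K(R)\le\rho$, and that equality implies (2).

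Let $\psi$ be the positive radial eigenfunction of $B_{R'}\setminus\overline B_\rho$. Let $u\ge0$ be a first eigenfunction of $B_{R'}\setminus K$; its eigenvalue is also $\mu$. If $\rho=R$, then $\psi\in H^1_0(B_{R'}\setminus K)$, and we choose $u=\psi$.

Suppose first that $u=0$ a.e. in $B_\rho$. Then $u\in H^1_0(B_{R'}\setminus\overline B_\rho)$ has Rayleigh quotient $\mu$, so it is a multiple of $\psi$. As $u$ vanishes quasi-everywhere on $K$, the set $K\setminus\overline B_\rho$ is polar. As $u$ is smooth in $B_{R'}\setminus K$ and $\psi'(\rho^+)\neq0$, we have $\partial B_\rho\subset K$. So (2) holds, and it implies $\lambda_1(B_R\setminus K)\le\Lambda(\rho,R)$.

From now on assume that $\int_{B_\rho}u^2>0$. In particular $\rho<R$. We prove that $\rho_K(R)<\rho$.

**Step 1: spherical means.** For $s>0$ put
$$M(s)=\int_{\mathbb S^{N-1}}u(s\theta)^2\,d\theta,\qquad E(s)=\int_{\mathbb S^{N-1}}|\nabla u(s\theta)|^2\,d\theta .$$
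Then $M\in W^{1,1}_{\rm loc}(0,\infty)$, and $M'^2\le4ME$ a.e. by Cauchy–Schwarz. Testing the equation of $u$ with $\zeta(|x|)u$, for $\zeta\in C_c^\infty(0,\infty)$, gives
$$(s^{N-1}M')'=2s^{N-1}(E-\mu M).$$
Hence $M\in W^{2,1}_{\rm loc}(0,\infty)\subset C^1(0,\infty)$. Also $M(R')=0$. Where $M>0$, the function $U=\sqrt M$ satisfies $U'^2\le E$, and therefore
$$(s^{N-1}U')'\ge-\mu s^{N-1}U.\tag{5}$$

We claim that $m=M/\psi^2$ satisfies
$$m'\le0\quad\text{on }(\rho,R').\tag{6}$$
At a zero of $M$ we have $m'=0$, since $m\ge0$. Let $(a,b)$ be a component of $\{M>0\}\cap(\rho,R')$. The function $\psi$ satisfies (5) with equality, so
$$W=s^{N-1}(U'\psi-U\psi')$$
is nondecreasing on $(a,b)$. Since $U(b)=0$, there are points $s_n\uparrow b$ with $U'(s_n)<0$, and then $\limsup W(s_n)\le0$. Thus $W\le0$ on $(a,b)$, which proves (6).

**Step 2: the test function.** Let $\lambda=\Lambda(\rho,R)>\mu$, with positive radial eigenfunction $\varphi$. Both $\varphi$ and $\psi$ have a simple zero at $\rho$. So $g=\varphi/\psi$ is smooth on $[\rho,R]$, positive on $[\rho,R)$, and zero at $R$. Put
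$$J=s^{N-1}\psi^2g'=s^{N-1}(\varphi'\psi-\varphi\psi').$$
Then $J(\rho)=0$ and $J'=-(\lambda-\mu)s^{N-1}\psi^2g$. Hence $J\le0$, $J=O((s-\rho)^3)$, and
$$(gJ)'=s^{N-1}\psi^2\big(g'^2-(\lambda-\mu)g^2\big).$$
Since $m=O((s-\rho)^{-2})$ and $g(R)=0$, the product $mgJ$ tends to zero at both ends of $(\rho,R)$. Integrating by parts and using (6),
$$\int_\rho^Rs^{N-1}M\big(g'^2-(\lambda-\mu)g^2\big)\,ds=\int_\rho^Rm\,(gJ)'\,ds=-\int_\rho^Rm'gJ\,ds\le0 .$$

Extend $g$ by $g(\rho)$ on $[0,\rho]$ and by $0$ on $[R,\infty)$. Then $v=g(|x|)u$ lies in $H_0^1(B_R\setminus K)$, and (4) gives
$$\int|\nabla v|^2-\lambda\int v^2=\int u^2\big(g'^2-(\lambda-\mu)g^2\big)\le-(\lambda-\mu)\,g(\rho)^2\int_{B_\rho}u^2<0 .$$
So $\lambda_1(B_R\setminus K)<\Lambda(\rho,R)$, as required. ∎

### Proof of Theorem 1: the limit

This part is a form of the classical small-hole asymptotics (see for example [4]). We give a proof that covers all compact sets and all $N\ge2$.

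By monotonicity, $\rho_K(R)$ has a limit $\rho_\infty\in(0,R_0]$. Let $u_R\ge0$ be a first eigenfunction of $B_R\setminus K$. Its eigenvalue $\mu_R$ is at most $\Lambda(R_0,R)$, which tends to $0$. So for large $R$ the function $u_R$ is not supported in $\overline B_{R_0}$.

On $(R_0,R)$, the spherical average of $u_R$ solves the radial equation with eigenvalue $\mu_R$, and it vanishes at $R$. After normalizing $u_R$, it therefore equals the radial eigenfunction $\psi_R$ of the shell with inner radius $\rho=\rho_K(R)$, normalized by $\psi_R'(\rho)=\rho^{1-N}$. By continuous dependence for ODEs, $\psi_R\to\Gamma-\Gamma(\rho_\infty)$ locally uniformly on $(R_0,\infty)$.

Harnack's inequality now bounds $u_R$ on each compact subset of $\{|x|>R_0\}$, uniformly for large $R$. Apply (4) with cutoffs equal to $1$ near $\overline B_{R_0}$. Together with Poincaré's inequality and $\mu_R\to0$, this bounds $u_R$ in $H^1_{\rm loc}(\mathbb R^N)$.

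A subsequence converges weakly to some $u\ge0$. This function is harmonic off $K$, and $\chi u\in H^1_0(\mathbb R^N\setminus K)$ for all $\chi\in C_c^\infty(\mathbb R^N)$. Its spherical average is $\Gamma(s)-\Gamma(\rho_\infty)$ for $s>R_0$.

Expand $u$ in spherical harmonics in $\{|x|>R_0\}$. Since $u\ge0$, each coefficient is bounded by a multiple of the average. So no positive power of $|x|$ occurs, and
$$u(x)=\Gamma(|x|)-\Gamma(\rho_\infty)+O(|x|^{1-N}).$$

Let $\nu$ be the equilibrium measure of $K$, and put
$$G(x)=\int\Gamma(|x-y|)\,d\nu(y)-\Gamma(c(K))=\Gamma(|x|)-\Gamma(c(K))+O(|x|^{1-N}).$$
This function lies in $H^1_{\rm loc}$, is harmonic off $K$, and vanishes quasi-everywhere on $K$ by Frostman's theorem [14].

At infinity, $v=u-G$ is bounded and $\nabla v=O(|x|^{-N})$. Test its equation with $\chi(x/s)v$, where $\chi\ge0$ is a cutoff equal to $1$ on $B_1$. This gives $\int_{B_s}|\nabla v|^2=O(1/s)$, so $v$ is constant. It vanishes quasi-everywhere on the non-polar set $K$, so $v=0$. Hence $\rho_\infty=c(K)$. ∎

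### Proof of Theorem 2

If $K$ is polar, the inequality is clear and strict. Otherwise, for any $R'>R$,
$$\rho_K(R)\le\rho_K(R')\le c(K)\le r.$$
This proves (1). Equality forces $\rho_K(R)=\rho_K(R')=r$, and so gives (2). For $N=3$ we have $\Lambda(r,R)=\pi^2/(R-r)^2$. ∎

### Proof of Corollary 3

Put $a=\gamma^{1/(N-2)}$. If a ball $B$ of radius $R$ occurs in the definition of $r_{D,\gamma}$, then $K=\overline B\setminus D$ has $c(K)\le aR$. Hence
$$\lambda_1(D)\le\lambda_1(B\setminus K)\le\Lambda(a,1)R^{-2}.$$
For sharpness take $D=B_{1+\varepsilon}\setminus\overline B_a$. Then $r_{D,\gamma}\ge1$, and $\lambda_1(D)\to\Lambda(a,1)$ as $\varepsilon\to0$. ∎

## 3. Proof of Theorem 4

Note that a compact convex set satisfying (2) equals $\overline B_\rho$.

### Part (a)

We use the known inequality
$$c(K)^{N-2}\le w_{N-2}(K).\tag{7}$$
It is due to Szegő for $N=3$ (see [17]) and to Freire and Schwartz [6] in general. For convenience we recall a proof by inverse mean curvature flow, a method that goes back to Bray and Miao [3].

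By approximation from outside, assume that $K$ is smooth with positive curvature. By Gerhardt [7] and Urbas [19], the flow of $\partial K$ with outward speed $1/H$ exists for all $t\ge0$, and its leaves $\Sigma_t$ foliate the exterior of $K$. Here $H$ is the sum of the principal curvatures. With $\alpha=\frac{N-2}{N-1}$,
$$\frac d{dt}\int_{\Sigma_t}H=\int_{\Sigma_t}\Big(H-\frac{|\mathrm{II}|^2}H\Big)\le\alpha\int_{\Sigma_t}H .$$
Use the function equal to $e^{-\alpha t}$ on $\Sigma_t$ as a test function for the capacity. The coarea formula gives
$$(N-2)\sigma\,c(K)^{N-2}\le\alpha^2\int_0^\infty e^{-2\alpha t}\int_{\Sigma_t}H\ dt\le\alpha\int_{\partial K}H=(N-2)\sigma\,w_{N-2}(K).$$
This is (7).

For $j\le N-2$ we get $c(K)\le w_{N-2}^{1/(N-2)}\le w_j^{1/j}\le r$. Theorem 2 now proves (a). ∎

### Part (b)

By scaling take $r=1$. Call $R>1$ *good* if $\rho_K(R)\le1$ for all compact convex $K\subset\overline B_R$ with $P(K)\le\sigma$.

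**Step 1: the good radii form an interval.** Let $R'$ be good and $1<R<R'$. If $K\subset\overline B_R$ is admissible and not polar, Theorem 1 gives
$$\rho_K(R)\le\rho_K(R')\le1,$$
and $\rho_K(R)=1$ forces $K=\overline B_1$. Polar sets have $\rho_K=0$. So $R$ is good, and $\overline B_1$ is the unique maximizer in $B_R$.

If all radii in $(1,R)$ are good, then so is $R$. Indeed, for admissible $K\subset\overline B_R$ and $s\uparrow1$,
$$\lambda_1(B_R\setminus K)=s^2\lambda_1(B_{sR}\setminus sK)\le s^2\Lambda(1,sR)\to\Lambda(1,R).$$

**Step 2: large radii are not good.** The set $F_\varepsilon=[0,1]^{N-2}\times[0,\varepsilon]\times\{0\}$ has perimeter $2\varepsilon$. For small $\varepsilon$, the uniform probability measure $\nu$ on $F_\varepsilon$ satisfies
$$\iint\frac{d\nu(x)\,d\nu(y)}{|x-y|^{N-2}}\le\frac2\varepsilon\int_0^\varepsilon\int_{[-1,1]^{N-2}}\frac{dz\,dt}{(|z|^2+t^2)^{(N-2)/2}}\le C\log\frac1\varepsilon .$$
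Thus $c(F_\varepsilon)^{N-1}/P(F_\varepsilon)\to\infty$ as $\varepsilon\to0$. So some dilate $K$ of some $F_\varepsilon$ has $P(K)=\sigma$ and $c(K)>1$. By Theorem 1, $\rho_K(R)>1$ for all large $R$.

**Step 3: thin shells are good.** We use test functions built on parallel sets, as in [12, 16], and join them by taking a minimum.

Let $K\subset\overline B_R$ be admissible. Replacing $K$ by a larger set $(1-t)K+t\overline B_R$, we may assume $w_{N-1}(K)=1$. Put $q=w_{N-2}(K)$, so that $1\le q\le R^{N-2}$. The Alexandrov–Fenchel inequalities give $w_N\le1/q$ and $w_{N-1-i}\le q^i$ for $0\le i\le N-1$. Hence
$$|K|\le\frac{\sigma}{Nq},\qquad P(K+t\overline B_1)\le\sigma(1+qt)^{N-1}.\tag{8}$$

Let $\lambda=\Lambda(1,R)$, with positive radial eigenfunction $\varphi$ of maximum $1$. Passing to $s^{(N-1)/2}\varphi$ turns the radial operator into $-\frac{d^2}{ds^2}+\frac{(N-1)(N-3)}{4s^2}$. So $\lambda\ge\pi^2/(R-1)^2$.

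Since $s^{N-1}\varphi'$ is strictly decreasing, $\varphi$ has exactly one critical point $1+T$. Put
$$f(t)=\varphi(1+\min\{t,T\}),\qquad\omega=f'^2+\lambda(1-f^2).$$
On $[0,T]$ we have $f'\ge0$ and $f''+\lambda f\le0$. This has two consequences. First, $f$ is concave, so $tf'\le f$. Second, $f'^2+\lambda f^2$ decreases to $\lambda$, so $\omega\le2f'^2$. Therefore
$$\int_0^Tt\,\omega(t)\,dt\le2\int_0^Tff'\,dt=1.\tag{9}$$

For $0\le v\le1$ let
$$\mathcal E(v)=\int_{B_R}\big(|\nabla v|^2+\lambda(1-v^2)\big).$$
Define
$$v_K=f(\operatorname{dist}(\cdot,K)),\qquad v_{\rm out}(x)=\varphi(\max\{|x|,1+T\}),\qquad v=\min\{v_K,v_{\rm out}\}.$$
Then $v$ is a nonzero element of $H_0^1(B_R\setminus K)$. The integrand of $\mathcal E$ is nonnegative, so
$$\mathcal E(v)\le\mathcal E(v_K)+\mathcal E(v_{\rm out}).$$
When $K=\overline B_1$ we have $v=\varphi$, and both sides equal $\lambda|B_R|$. Subtract this case, and use the coarea formula, (8), the mean value theorem and (9):
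$$\begin{aligned}\int|\nabla v|^2-\lambda\int v^2&\le\mathcal E(v_K)-\mathcal E(v_{\overline B_1})\\&\le\lambda(|K|-|B_1|)+\int_0^T\omega(t)\big[P(K+t\overline B_1)-\sigma(1+t)^{N-1}\big]dt\\&\le\sigma(q-1)\Big[-\frac\lambda{Nq}+(N-1)(1+qT)^{N-2}\Big].\end{aligned}$$

For $R=1+\frac1{2N}$ we have $q<2$, $(1+qT)^{N-2}<3$ and $\lambda\ge4\pi^2N^2$. The last bracket is then negative, so this $R$ is good.

For $N=3$ we have exactly $P(K+t\overline B_1)=\sigma(1+2qt+t^2)$, so the bracket may be replaced by $2-\lambda/(3q)$. For $R=1.9$ this is negative, because $\lambda=\pi^2/0.81>12>6R\ge6q$.

By Steps 1–3, the good radii form an interval $(1,R_*]$ with $1+\frac1{2N}\le R_*<\infty$, and $R_*\ge1.9$ if $N=3$. Set $\tau_N=1/R_*$. ∎

### Part (c)

Let $\lambda=\Lambda(r,R)$. Normalize the radial eigenfunction by $\varphi'(r)=1$, and continue it below $r$ as a solution of the radial equation. Then $\varphi''(r)=-(N-1)/r$.

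For large $k$, let $f_k$ solve
$$f''+\frac{N-1}sf'+\Big(\lambda-\frac{k(k+N-2)}{s^2}\Big)f=0,\qquad f(r)=1,\quad f(R)=0,$$
and put $d_k=-f_k'(r)$. Let $b_k=(k(k+N-2)/R^2-\lambda)^{1/2}$. Multiplying the equation by $s^{N-1}f_k$ and integrating gives
$$d_k\ge\int_r^R(f_k'^2+b_k^2f_k^2)\,ds\ge b_k.$$
So we can fix $k\ge1$ with $d_k>N/r$.

Let $Y$ be a spherical harmonic of degree $k$ with $\int Y^2=\sigma$, and put
$$K_\varepsilon=\Big\{s\theta:\ \theta\in\mathbb S^{N-1},\ 0\le s\le r+\varepsilon Y(\theta)-\frac{N\varepsilon^2}{2r}\Big\}.$$
For small $\varepsilon>0$ this is a convex subset of $B_R$, and
$$|K_\varepsilon|=|B_r|-\tfrac12\sigma r^{N-2}\varepsilon^2+O(\varepsilon^3)<|B_r|.$$

Let $(\lambda_\varepsilon,u_\varepsilon)$ be the first eigenpair of $B_R\setminus K_\varepsilon$, with constant $L^2$ norm and $u_0=\varphi$. After pulling back to the shell, it depends smoothly on $\varepsilon$, with $u_\varepsilon$ in $C^2$ up to the boundary. By Hadamard's formulas [10, Chapter 5], $\lambda_\varepsilon$ has zero derivative at $\varepsilon=0$, and the shape derivative of $u_\varepsilon$ is $-f_kY$.

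Let $n$ be the outer normal of $K_\varepsilon$. Since $(s^{N-1}\varphi')'=0$ at $s=r$, on $\partial K_\varepsilon$ we have
$$\partial_nu_\varepsilon\,d\mathcal H^{N-1}=r^{N-1}\big(1+\varepsilon d_kY+O(\varepsilon^2)\big)\,d\theta,\qquad\varphi=\varepsilon Y-\varepsilon^2\,\frac{N+(N-1)Y^2}{2r}+O(\varepsilon^3).$$
Green's formula now gives
$$(\lambda_\varepsilon-\lambda)\int_{B_R\setminus K_\varepsilon}u_\varepsilon\varphi=\int_{\partial K_\varepsilon}\varphi\,\partial_nu_\varepsilon=\sigma r^{N-1}\Big(d_k-\frac{2N-1}{2r}\Big)\varepsilon^2+O(\varepsilon^3).$$
So $\lambda_\varepsilon>\lambda$ for small $\varepsilon>0$. ∎

## 4. Proof of Theorem 5

Suppose $K_n\to K$ in the Hausdorff distance. Each function in $C_c^\infty(\Omega\setminus K)$ lies in $C_c^\infty(\Omega\setminus K_n)$ for large $n$. So $K\mapsto\lambda_1(\Omega\setminus K)$ is upper semicontinuous. By Blaschke's selection theorem and the continuity of $P$, problem (3) has a solution.

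Let $\lambda^*$ be the maximum in (3). It is finite because $\overline\Omega$ is not admissible. Comparison with a small ball shows that $\lambda^*>\lambda_0:=\lambda_1(\Omega)$.

We first show that unused perimeter can be converted into eigenvalue at a linear rate.

**Lemma 6.** *There is $c_0>0$ such that every set $F$ admissible in (3) satisfies*
$$\lambda^*-\lambda_1(\Omega\setminus F)\ge c_0\,(L-P(F)).$$

*Proof.* Put $\delta=(\lambda^*-\lambda_0)/2$. Taking $c_0\le\delta/L$, we may assume that $\lambda_1(\Omega\setminus F)\ge\lambda_0+\delta$ and $P(F)<L$.

By Steiner's formula there is $C_0\ge L$, independent of $F$, such that $P(F+t\overline B_1)\le P(F)+C_0t$ for $0\le t\le1$. Take $t=(L-P(F))/C_0$. Then $F'=(F+t\overline B_1)\cap\overline\Omega$ is admissible, and $|(F+t\overline B_1)\setminus F|\le Lt$.

Let $u\ge0$ be an $L^2$-normalized first eigenfunction of $\Omega\setminus F'$. Its eigenvalue $\mu$ lies in $[\lambda_0+\delta,\lambda^*]$. Let $\Phi>0$ be the first eigenfunction of $\Omega$, with maximum $1$. The set
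$$\{v\in H_0^1(\Omega):\ v\ge0,\ \|v\|_2=1,\ \|\nabla v\|_2^2\le\lambda^*\}$$
is compact in $L^2$. So $\int u\Phi\ge c_1$ for some $c_1>0$ independent of $F$.

Let $\eta=\min\{1,\operatorname{dist}(\cdot,F)/t\}$ and $Q(v_1,v_2)=\int(\nabla v_1\cdot\nabla v_2-\mu v_1v_2)$. Then $Q(u,u)=0$. Since $\eta=1$ on $\Omega\setminus F'$,
$$Q(u,\eta\Phi)=Q(u,\Phi)=(\lambda_0-\mu)\int u\Phi\le-\delta c_1 .$$
By (4),
$$Q(\eta\Phi,\eta\Phi)\le\int\Phi^2|\nabla\eta|^2\le L/t.$$
Hence $v=u+(\delta c_1t/L)\,\eta\Phi\in H^1_0(\Omega\setminus F)$ satisfies $Q(v,v)\le-\delta^2c_1^2t/L$. Its $L^2$ norm is bounded independently of $F$. Therefore
$$\lambda_1(\Omega\setminus F)\le\mu-c_2t\le\lambda^*-c_2t,$$
with $c_2>0$ independent of $F$. ∎

Now suppose that a maximizer $K$ meets $\partial\Omega$. We cut off a thin cap at the contact point, and show that the perimeter saved is much larger than the eigenvalue lost.

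**Setup.** Choose coordinates $x=(z,y)\in\mathbb R^{N-1}\times\mathbb R$ with $0\in K$ and $\Omega\subset\{y>0\}$. Since $\lambda^*>\lambda_0$, the set $K\cap\Omega$ is not polar. Hence $\dim K\ge N-1$, and $y_*:=\max_Ky>0$.

For $0\le y\le y_*$ let $S_y=\{z:(z,y)\in K\}$. Let $p(y)$ be the perimeter of $S_y$ in $\mathbb R^{N-1}$, with flat sets counted twice. Thus $p=2$ when $N=2$, and $p>0$ on $(0,y_*)$ in all dimensions. Let $\mathbb B$ be the closed unit ball of $\mathbb R^{N-1}$.

For small $h\in(0,y_*/4)$ put
$$K_h=K\cap\{y\ge h\},\qquad\ell=\ell(h)=h+\max\{\operatorname{dist}(z,S_0):(z,y)\in K,\ y\le h\}.$$
By compactness, $\ell(h)\to0$ as $h\to0$. Below, $c$ and $C$ denote positive constants independent of $h$. We need three consequences of convexity.

1. $p(y)\ge2^{2-N}p(h)$ for $h/2\le y\le h$.
2. $S_h$ contains a ball of dimension $\dim K-1$ and radius $ch$.
3. $S_y\subset S_{y'}+Ah\mathbb B$ for $0\le y\le y'\le2h$, where $A=4\operatorname{diam}(K)/y_*$.

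Since $0\in K$, we have $S_y\supset(y/y')S_{y'}$ for $0<y\le y'\le y_*$. Taking $y'=h$ gives the first fact, and taking $y=h$, $y'=y_*/2$ gives the second. For the third, move a point of $K$ at height $y$ along the segment towards a highest point of $K$, until it reaches height $y'$.

**Step 1: the perimeter saved.** We claim that
$$P(K)-P(K_h)\ge c\,h^2p(h)/\ell .\tag{10}$$

If $\dim K=N-1$, the left side equals
$$2\mathcal H^{N-1}(K\cap\{y<h\})\ge\int_0^hp(y)\,dy\ge c\,h\,p(h).$$
This suffices, because $\ell\ge h$.

If $\dim K=N$, let $n=(n_z,n_y)$ be the outer unit normal of $K$. The divergence theorem for the constant vertical field on $K\cap\{y<h\}$ gives
$$P(K)-P(K_h)=\int_{\partial K\cap\{y<h\}}(1+n_y)\,d\mathcal H^{N-1}.$$
The integrand is nonnegative. We check that, at points with $h/2<y<h$,
$$1+n_y\ge\frac h{4\ell}|n_z|.\tag{11}$$
This is clear if $n_y\ge0$. Otherwise choose $z_0\in S_0$ with $|z-z_0|\le\ell-h$. By convexity $n\cdot(z_0-z,-y)\le0$, so $|n_y|h/2\le(\ell-h)|n_z|$. Hence
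$$1\le|n_y|+|n_z|\le2\ell|n_z|/h.$$
Since $1+n_y\ge|n_z|^2/2$, (11) follows.

The tangential gradient of $y$ on $\partial K$ has length $|n_z|$. So (11) and the coarea formula give
$$P(K)-P(K_h)\ge\frac h{4\ell}\int_{h/2}^hp(y)\,dy.$$
Fact 1 now proves (10).

**Step 2: the eigenvalue lost.** We claim that
$$\lambda^*-\lambda_1(\Omega\setminus K_h)\le C\,h^2p(h).\tag{12}$$

Let $v\ge0$ be an $L^2$-normalized first eigenfunction of $\Omega\setminus K_h$. Its eigenvalue is at most $\lambda^*$, so $\|v\|_\infty\le C$ by the standard heat kernel bound [5]. Let $d=\operatorname{diam}\Omega$. The weak maximum principle [8] in $\Omega\setminus K_h$ gives
$$v\le\tfrac12\lambda^*\|v\|_\infty\,y(d-y)\le Cy.\tag{13}$$

Put
$$Z=(S_h+Ah\mathbb B)\times[0,h],\qquad\eta=\min\{1,\operatorname{dist}(\cdot,Z)/h\}.$$
By fact 3, $Z\supset K\setminus K_h$. Hence $\eta v\in H_0^1(\Omega\setminus K)$. Define
$$I=\{z:z+Ah\mathbb B\subset S_h\},\qquad X=(S_h+(A+1)h\mathbb B)\setminus I .$$

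Let $x=(z,y)\in\Omega\setminus K_h$ satisfy $0<\operatorname{dist}(x,Z)<h$. Then $0<y<2h$ and $z\in S_h+(A+1)h\mathbb B$. We show that $z\notin I$. Suppose that $z\in I$.

- If $y\le h$, then $x\in Z$, a contradiction.
- If $y>h$, fact 3 gives $z+Ah\mathbb B\subset S_y+Ah\mathbb B$. Comparing support functions yields $z\in S_y$. So $x\in K_h$, again a contradiction.

It follows that $v\nabla\eta=0$ a.e. outside $X\times(0,2h)$.

Next we show that
$$\mathcal H^{N-1}(X)\le C\,h\,p(h).\tag{14}$$
If $\dim K=N$, fact 2 shows that $S_h+(A+1)h\mathbb B$ lies in a translate of $CS_h$. So the inner and outer parallel sets of $S_h$ whose boundaries sweep out $X$ all have perimeter at most $Cp(h)$. The coarea formula gives (14).

If $\dim K=N-1$, fact 2 shows that $S_h+(A+1)h\mathbb B$ lies in a right cylinder of height $2(A+1)h$ over a translate of $CS_h$. This gives (14) again.

By (13), (14) and $|\nabla\eta|\le1/h$,
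$$\int v^2|\nabla\eta|^2\le C\,h^2p(h).$$
Also $\eta=1$ where $y\ge2h$, so (13) gives $\int\eta^2v^2\ge1/2$ for small $h$. Using $\eta v$ as a test function for $\lambda_1(\Omega\setminus K)=\lambda^*$, and applying (4), proves (12).

**Conclusion.** The set $K_h$ is admissible, and $L\ge P(K)$. Lemma 6, (10) and (12) give
$$c\,h^2p(h)/\ell(h)\le C\,h^2p(h).$$
This is impossible, because $p(h)>0$ and $\ell(h)\to0$. Hence $K\subset\Omega$.

Finally, let $N=2$ and let $K$ be a maximizer among continua. By [11, Corollary 2.6], $P(\operatorname{conv}K)\le\mathcal{SM}(K)\le L$. Also $\operatorname{conv}K\subset\overline\Omega$ and $\lambda_1(\Omega\setminus\operatorname{conv}K)\ge\lambda_1(\Omega\setminus K)$. Every set admissible in (3) is an admissible continuum, so $\operatorname{conv}K$ solves (3). Therefore $K\subset\operatorname{conv}K\subset\Omega$. ∎
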